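# Exponential superiority of semiclassical over partial-wave calculations with increasing dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic orbit quantization has been found numerically to outperform the exact partial-wave method for four hard spheres in three dimensions. We prove such a superiority, with error bounds, for $d+1$ spheres at the corners of a regular simplex in every odd dimension $d\ge3$. For radius $a$, separation $R$ and $ka\ge R/a\ge Cd^4$, the longest-lived resonances are the zeros of a determinant built from classical rays, up to a relative correction $O(d^2a/R)$ of its matrix. If $ka$ is at most a fixed power of $R/a$, the size of this matrix is bounded independently of $d$, and a finite cycle expansion reproduces the exact resonances one by one. The partial-wave matrix needs at least $(ka)^{(d-1)/8}$ rows to produce any of them. For large $d$ the resonances are given in closed form.

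## 1. Introduction

The cost of computing a quantum spectrum in a complete basis rises steeply with the number of degrees of freedom. Periodic orbit theory [1] needs only classical input and may be expected to win when the dimension is high enough. Main, Wunner, Atılgan, Taylor and Dando [2] found such a case: four hard spheres of radius $a$ at the corners of a regular tetrahedron with edge $R$. At $R=6a$, a cycle expansion with 508 orbits gave resonances up to $\mathrm{Re}\,ka=250$. The partial-wave method [3], whose matrix dimension grows as $k^2$, reached about 50. Later work treated smaller separations and tested the fractal Weyl law [4]. This evidence is numerical. It gives no error bound where quantum data are missing, and it stops at three dimensions.

Rigorous asymptotics of individual resonances are known for two convex obstacles [5]. For three or more obstacles, there are results on resonance-free strips [6] and on the existence of infinitely many resonances in some strip [7]. There is also a reduction to a finite quantum map, which yields a fractal Weyl upper bound [8]. For degenerating hyperbolic surfaces, where the Selberg zeta function is exact, the resonances approach those of a finite graph [9]. A graph model has been used phenomenologically for three disks [10]. None of these works proves that periodic orbits locate individual resonances of a chaotic billiard, and all keep the dimension fixed.

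In this Letter we prove that they do so for widely separated spheres, under conditions that are polynomial in the dimension. We also bound the size of the partial-wave matrix from below. Together these results give an exponential gap between the two methods. The four-sphere system is the case $d=3$.

We use Twersky's far-field equations [11], wave fronts labelled by itineraries [6,12], the Watson transformation [13] and a Grushin reduction [14]. The exponent $k^{1/3}$ in the intermediate errors is the familiar one of creeping waves [13,15].

## 2. The $(d+1)$-sphere scattering system

### 2.1. Quantum and semiclassical quantization

Let $a=1$, let $d\ge3$ be odd, and put $n=d-1$ and $q=(d-3)/2$. The centers $c_0,\dots,c_d$ have mutual distance $R$. As in [2], we work in the totally symmetric subspace $A_1$.

Boundary values $g_i$ on sphere $i$ determine an outgoing wave $u_i$. Put $(\mathcal Kg)_j=-\sum_{i\ne j}u_i$ on sphere $j$. The exact resonances are the zeros of $\det(1-\mathcal K(k))$, counted with their order. The partial-wave method [3] truncates $\mathcal K$ at angular momentum $l_{\max}$.

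Classical orbits are coded by the symbols $0,\dots,d-1$. Symbol $i$ selects the $(i+1)$-th most recently visited of the other $d$ spheres. For $d=3$ this is the ternary code of [2]. A code word $\mathsf c$ determines a symmetry-reduced periodic orbit with length $L_{\mathsf c}$ and monodromy matrix $\mathbf M_{\mathsf c}$. The Gutzwiller–Voros zeta function is

$$
Z(k;z)=\exp\Big(-\sum_{j\ge1}\frac{z^j}{j}\,\mathcal C_j\Big),\qquad
\mathcal C_j=\sum_{|\mathsf c|=j}\frac{(-1)^j\,\mathrm e^{\mathrm ikL_{\mathsf c}}}{|\det(1-\mathbf M_{\mathsf c})|^{1/2}},
\tag{1}
$$

where $\mathsf c$ runs over all $d^j$ words of length $j$. The cycle expansion $Z_p(k)$ is its Taylor polynomial of degree $p$ in $z$, evaluated at $z=1$ [16]. It uses fewer than $2d^p$ orbits.

We also need a matrix made from finite rays. An *itinerary* is a string $w=w_0\dots w_m$ of sphere labels in which neighbors differ. Its edges are the unit vectors $e_i=(c_{w_i}-c_{w_{i-1}})/R$. Let $\Lambda(w)$ be the stationary value of

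$$
\sum_{i=1}^{m-1}\big(R\,\omega_i\cdot e_i-|\omega_{i+1}-\omega_i|\big)
\tag{2}
$$

over unit vectors $\omega_i$ near $e_i$, with $\omega_m=e_m$ fixed. This is the optical path of the ray that starts at $c_{w_0}$, follows $w$, and leaves in direction $e_m$. For a further label $j\ne w_m$ define

$$
t(wj)=-\tfrac12D_0^{-q}R^{-n/2}\,\mathrm e^{\mathrm ik\ell(wj)},\qquad \ell(wj)=\Lambda(wj)-\Lambda(w),
\tag{3}
$$

with $D_0=2$ if $j=w_{m-1}$ and $D_0=\sqrt3$ otherwise.

A *pattern* is an itinerary up to relabelling of the spheres. Choose any $w$ in the pattern $P$. Let $\mathbf A_{P'P}(k)$ be the sum of $t(wj)$ over those $j$ for which $w_1\dots w_mj$ has pattern $P'$. The size of $\mathbf A$ is at most the Bell number $B_m$, whatever the dimension. Matrix norms are maximal absolute column sums.

### 2.2. Comparison of the two methods

Depth in the complex plane is measured by

$$
\tau(k)=-\tfrac d2\,3^{-q/2}R^{-n/2}\,\mathrm e^{\mathrm ik(R-\sqrt3)} .
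$$

Fix $T\ge2$ and consider the windows

$$
W_K=\{k:\ |\mathrm{Re}\,k-K|<1,\ \ \mathrm{Im}\,k<1,\ \ |\tau(k)|<T\}.
$$

Throughout we assume

$$
K\ge R\ge C_0d^4,\qquad\text{and write}\quad \varepsilon=d^2/R ,
\tag{4}
$$

with $C_0$ sufficiently large. The constants $C_0,C,c$ and all $O$-terms may depend on $T$, and in Theorem 2 also on $\alpha$ and $p$. **They never depend on $d$, $R$ or $K$.** In $W_K$ we have $|\mathrm{Im}\,k|<1$ and $|\mathrm e^{\mathrm ikR}|\le K^{Cd}$.

Call $m$ *admissible* if

$$
KR\,(C_*/R)^{m-1}\le1\qquad\text{and}\qquad m\le5\ln K,
$$

where $C_*\ge1$ is the absolute constant in Eq. (12) below. The least admissible $m$ is at most $2+4\ln K/\ln R$.

**Theorem 1.** For admissible $m$, the exact $A_1$ resonances in $W_K$ are, with multiplicities, the zeros of

$$
\Delta(k)=\det\big[1-\mathbf A(k)(1+\mathbf E(k))\big],
\tag{5}
$$

where $\mathbf E$ is holomorphic, $\|\mathbf E\|\le C\varepsilon$ and $\|\mathbf A\|\le2|\tau|$.

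There is no upper limit on $K$ here. The theorem excludes resonances with $|\tau|<1/3$, so the windows contain the longest-lived ones.

**Theorem 2.** Fix integers $\alpha\ge2$ and $p\ge B_{\alpha+3}$. In the region $R\le\mathrm{Re}\,k\le R^\alpha$, $\mathrm{Im}\,k\le0$, $|\tau|\le T$, the exact $A_1$ resonances and the zeros of $Z_p$ can be paired, with multiplicities, so that partners differ by at most

$$
C\,\varepsilon^{1/p}/R .
\tag{6}
$$

Only points within this distance of the boundary may lack a partner. The same holds with $Z_p$ replaced by $\det(1-\mathbf A)$, where $m=\alpha+3$.

The natural spacing of these resonances is $2\pi/R$, so the error (6) is small on that scale.

**Theorem 3.** Let $\mu\in(0,1)$ solve $(1-\mu)^2(2+\mu)=4/R^2$, and put

$$
k_J=\frac1{R\mu^{3/2}}\left[(2J+1)\pi-\mathrm i\ln\frac{2\cdot3^{(d-3)/4}R^{(d-1)/2}}{d}\right],\qquad J\in\mathbb Z.
\tag{7}
$$

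Suppose the least admissible $m$ satisfies $m\le c\sqrt d$. Then each $k_J$ with $|\mathrm{Re}\,k_J-K|<1/2$ lies within $Cm/(dR)$ of exactly one $A_1$ resonance, and this resonance is simple. There are no other $A_1$ resonances with $|\mathrm{Re}\,k-K|<1/3$ and $|\tau|\le1+1/m$.

For large $d$ this covers all wave numbers from $R$ to $R^{c'\sqrt d}$, with a constant $c'>0$.

**Theorem 4.** If $l_{\max}\le c\sqrt{Kd}$, the truncated partial-wave determinant has no zero in $W_K$. Hence an $A_1$ partial-wave matrix that yields any resonance in $W_K$ has dimension

$$
N\ \ge\ (cK/d^3)^{(d-1)/2}\ \ge\ K^{(d-1)/8}.
\tag{8}
$$

Thus, for $K\le R^\alpha$, a classical matrix of bounded size, or polynomially many periodic orbits, accomplishes what requires exponentially many partial waves.

### 2.3. The exact problem in far-field form

Call a quantity *negligible* if it is $O(\exp(-cK^{1/3}))$, and write $\approx$ for equality up to a negligible error. For linear maps this refers to the operator norm. By (4), $dm\ln K\ll K^{1/3}$, so factors $K^{Cdm}$ preserve negligibility.

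Put $\rho=c_1/d$, with $c_1$ a small absolute constant, and $\sin\theta_0=\rho/4$. For a directed edge $e$, let $\Gamma_e$ consist of the complex directions $\omega=e\cos\theta+\eta\sin\theta$. Here $\eta$ is a real unit vector orthogonal to $e$, and $\theta$ runs from $0$ to $\theta_0$ and then along $\theta_0-\mathrm is$, $s\ge0$. On the real part of the contour we set $s=0$. Let $\Gamma_e^0$ be the part with $s\le s_0=c_2K^{-2/3}$, where $c_2$ is another small absolute constant.

Let the outgoing wave $u_i$ have far field $F(\omega)\mathrm e^{\mathrm ikr}r^{-n/2}$, and let $e$ point from $c_i$ to $c_j$. Weyl's plane-wave expansion gives, on sphere $j$,

$$
u_i(x)=\Big(\frac{\mathrm ik}{2\pi}\Big)^{n/2}\int_{\Gamma_e}\mathrm e^{\mathrm ik\omega\cdot(x-c_i)}F(\omega)\,\mathrm d\omega .
$$

The usual contour can be moved to $\Gamma_e$ because $R\sin\theta_0\gg1$. Each plane wave is scattered with the single-sphere amplitude

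$$
f(x)=\Big(\frac{2\pi}{\mathrm ik}\Big)^{n/2}\sum_{l\ge0}(S_\nu-1)\,\mathcal Z_l(x),\qquad
S_\nu=-\frac{H^{(2)}_\nu(k)}{H^{(1)}_\nu(k)},\qquad \nu=l+\frac{d-2}2 .
\tag{9}
$$

Here $x=\omega\cdot\omega'$, and $\mathcal Z_l$ is the kernel of the projection onto spherical harmonics of degree $l$. If the edge $e'$ follows $e$, the far field is therefore propagated by

$$
(\mathcal Q_{e'e}F)(\omega')=\Big(\frac{\mathrm ik}{2\pi}\Big)^{n/2}\int_{\Gamma_e}f(\omega\cdot\omega')\,\mathrm e^{\mathrm ikR\,\omega\cdot e}F(\omega)\,\mathrm d\omega .
\tag{10}
$$

The following lemma is proved in the Appendix.

**Lemma 1.** Let $k\in W_K$.

(a) For $\omega,\omega'$ on the contours, $|f(\omega\cdot\omega')|\le K^{Cd}\exp[C_1K(\sinh s+\sinh s')]$, with an absolute constant $C_1\ge2$.

(b) Put $D=\sqrt{2-2x}$. On a fixed complex neighborhood of $[-1,-1/2]$ there is a function $\beta=-\frac12D^{-q}(1+O(d^2/K))$, holomorphic in $x$ and $k$. For $x=\omega\cdot\omega'$ with $\omega\in\Gamma^0_e$ and $\omega'\in\Gamma^0_{e'}$, we have $f\approx\mathrm e^{-\mathrm ikD}\beta$.

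Let $\mathcal G$ be the space of families $(F_e)$ with norm $\sum_e\sup_{\Gamma_e}|F_e|\,\mathrm e^{-2C_1K\sinh s}$. On $\Gamma_e$,

$$
|\mathrm e^{\mathrm ikR\omega\cdot e}|\le K^{Cd}\exp(-cKR\rho\sinh s).
$$

With Lemma 1(a), this gives $\|\mathcal Q\|\le K^{Cd}$ on $\mathcal G$. It also shows that the parts $s>s_0$ and $s'>s_0$ of the kernel are negligible.

We use two standard facts about holomorphic Fredholm families [14]:

- $1-XY$ and $1-YX$ have the same singular points, with the same multiplicities.
- The same is true of the upper left block of an invertible $2\times2$ operator matrix and the lower right block of its inverse.

Now $\mathcal K$ and $\mathcal Q$ are the two products of the maps "form the far field" and "evaluate the plane-wave integral on the next sphere". Both maps are bounded, the first by Green's formula. So the resonances are the singular points of $1-\mathcal Q$.

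### 2.4. A single reflection

On each edge write $\omega=\xi+\sqrt{1-\xi\cdot\xi}\;e$, with complex $\xi\perp e$. Let $\mathcal B_r$ be the ball $|\xi|<r$. Let $\Phi$ be the set of holomorphic functions $\varphi$ on $\mathcal B_{2\rho}$ that are real for real $\xi$ and satisfy $\varphi(0)=0$ and $|\nabla\varphi|\le1$.

For $\varphi\in\Phi$ and $b$ bounded and holomorphic on $\mathcal B_\rho$, let $\langle\varphi,b\rangle$ equal $\mathrm e^{-\mathrm ik\varphi}b$ on $\Gamma_e^0$ and zero on the rest of $\Gamma_e$. Its norm is at most $C\|b\|$, where $\|b\|$ is the supremum on $\mathcal B_\rho$.

Inserting $\langle\varphi,b\rangle$ in (10) produces the phase

$$
\Psi(\xi,\xi')=R\sqrt{1-\xi\cdot\xi}-\varphi(\xi)-D(\xi,\xi'),\qquad D(0,0)=D_0 .
$$

Both gradients of $D$ have norm at most 1, and its second derivatives are bounded. Cauchy's estimate on complex lines gives $\|\varphi''\|\le C/\rho$ on $\mathcal B_\rho$. These are operator norms and do not involve the dimension.

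The stationary point solves $\xi=-R^{-1}\sqrt{1-\xi\cdot\xi}\,\nabla_\xi(\varphi+D)$. The right side is a contraction of $|\xi|\le3/R$. So there is a unique solution $\xi_c(\xi')$ in that ball, holomorphic in $\xi'$ and real for real $\xi'$. Define

$$
\ell=\Psi(\xi_c(0),0)=R-D_0+O(1/R),\qquad \tilde\varphi(\xi')=\ell-\Psi(\xi_c(\xi'),\xi') .
\tag{11}
$$

Since $\nabla\tilde\varphi=\nabla_{\xi'}D(\xi_c,\xi')$, the new phase lies in $\Phi$. If the gradients of two incoming phases differ by at most $\delta$, their stationary points differ by at most $2\delta/R$. Hence

$$
|\nabla\tilde\varphi_1-\nabla\tilde\varphi_2|\le C_*\delta/R,\qquad |\ell_1-\ell_2|\le3\delta/R .
\tag{12}
$$

Iterating (11) from $\varphi=0$ reproduces (2) and the lengths in (3). In particular $|t|\le2|\tau|/d$, which gives $\|\mathbf A\|\le2|\tau|$.

**Lemma 2.** There is a linear map $\mathcal T$, holomorphic in $k$, such that $\mathcal Q_{e'e}\langle\varphi,b\rangle\approx\langle\tilde\varphi,\mathcal Tb\rangle$. The function $\mathcal Tb$ is holomorphic on $\mathcal B_{2\rho}$, where

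$$
\mathcal Tb(\xi')=-\tfrac12D_0^{-q}R^{-n/2}\mathrm e^{\mathrm ik\ell}\,\big[v(\xi')\,b(0)+O(\varepsilon)\|b\|\big].
\tag{13}
$$

Here $v(\xi')=(D_0/D(0,\xi'))^q$ satisfies $v(0)=1$ and $|v|\le2$.

*Proof.* By Lemma 1, we may restrict $\omega'$ to $\Gamma^0_{e'}$ and integrate $\mathrm e^{\mathrm ik\Psi}\beta b\,(1-\xi\cdot\xi)^{-1/2}\mathrm d\xi$ over $\Gamma_e^0$. We replace this contour by

$$
\xi=\xi_c+\mathrm e^{-\mathrm i\pi/4}y,\qquad y\in\mathbb R^n,\quad|y|\le\rho/4 .
$$

By Stokes' theorem, the error is the integral over the chain swept out when one boundary is deformed into the other. We deform it in two steps.

First take $\xi=\zeta\eta$, with $\zeta$ moving on a straight line from $\sin(\theta_0-\mathrm is_0)$ to $\mathrm e^{-\mathrm i\pi/4}\rho/4$. Since $\varphi+D$ is real at real points and has bounded gradient,

$$
\mathrm{Im}\,\Psi\ge(cR\rho-2)|\mathrm{Im}\,\zeta|-2s_0\ge s_0 .
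$$

Then translate the boundary by $\xi_c$. During this step $\mathrm{Im}\,\Psi\ge cR\rho^2-C\ge1$. The chain has volume at most $C^n$, so the error is negligible.

Define $\mathcal Tb$, for all $\xi'\in\mathcal B_{2\rho}$, as $\mathrm e^{\mathrm ik\tilde\varphi}$ times the integral over the new contour. Taylor's formula gives

$$
\mathrm ik[\Psi(\xi,\xi')-\Psi(\xi_c,\xi')]=-\tfrac12kR|y|^2(1+\delta(y)),\qquad
|\delta(y)|\le C\Big(|y|^2+\frac1{R\rho}\Big)\le\frac1{4n}.
$$

The remaining factor of the integrand equals

$$
-\tfrac12D_0^{-q}\big[v\,b(0)+O(d|\xi|+d^2/K)\|b\|\big].
$$

The Gaussian, with prefactor $(k/2\pi)^{n/2}$, integrates to $R^{-n/2}$ up to a negligible relative error. Its moments give $|y|^2$ the size $n/(KR)$. Replacing $1+\delta$ by $1-1/(2n)$ changes the absolute moments only by bounded factors. The relative error is therefore at most a constant times

$$
\frac n{R\rho}+\frac{n^2}{KR}+\frac dR+d\sqrt{\frac n{KR}}+\frac{d^2}K=O(\varepsilon).\qquad\square
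$$

One reflection also turns an arbitrary input into a superposition of such waves:

$$
\mathcal Q_{e'e}F\approx\int_{\Gamma_e^0}\langle\varphi_\omega,b_\omega\rangle\,\mathrm d\omega,\qquad \varphi_\omega\in\Phi,\qquad\int\|b_\omega\|\,|\mathrm d\omega|\le K^{Cd}\|F\| .
\tag{14}
$$

To see this, use Lemma 1(b) and take $\varphi_\omega(\xi')=D(\xi_r,\xi')-D(\xi_r,0)$, where $\xi_r$ is the point obtained from $\omega$ by setting $s=0$. All other factors go into $b_\omega$. Their growth $\mathrm e^{CKs}$ is dominated by the decay $\mathrm e^{-cKR\rho s}$.

### 2.5. Proof of Theorem 1

For an itinerary $w$ with $m$ edges, let $\varphi_w$ be the phase on $e_m$ obtained from $\varphi=0$ on $e_1$. By (12), the gradient of any other phase $\varphi$ that has travelled along $w$ differs from $\nabla\varphi_w$ by at most $2/(KR)$. We may therefore *re-expand*:

$$
\langle\varphi,b\rangle=\langle\varphi_w,\mathrm e^{-\mathrm ik(\varphi-\varphi_w)}b\rangle,\qquad \mathrm e^{-\mathrm ik(\varphi-\varphi_w)}=1+O(1/R).
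$$

Let $\mathcal X$ be the space of families $(b_w)$ of bounded holomorphic functions on $\mathcal B_\rho$, with norm $\sum_w\|b_w\|$. We define three maps.

- $\Sigma:\mathcal X\to\mathcal G$ adds, on each edge, the waves $\langle\varphi_w,b_w\rangle$ whose itineraries end with that edge.
- $\mathcal L:\mathcal X\to\mathcal X$ applies Lemma 2 for each continuation $wj$, re-expands about the phase of $w'=w_1\dots w_mj$, and adds the result to component $w'$.
- $\Pi:\mathcal G\to\mathcal X$ decomposes $(\mathcal QF)_{e_1}$ by (14), carries each wave along $w$ by Lemma 2, re-expands, and integrates over $\omega$.

By construction,

$$
\langle\varphi_w,(\Pi F)_w\rangle\approx\mathcal Q_wF:=\mathcal Q_{e_me_{m-1}}\cdots\mathcal Q_{e_2e_1}(\mathcal QF)_{e_1}.
\tag{15}
$$

All three maps are holomorphic in $k$ and have norm at most $K^{Cdm}$. They commute with permutations of the spheres, so we may restrict everything to $A_1$. We claim that

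$$
\mathcal Q\Sigma\approx\Sigma\mathcal L,\qquad \Sigma\Pi\approx\mathcal Q^m,\qquad \Pi\mathcal Q\approx\mathcal L\Pi,\qquad \Pi\Sigma\approx\mathcal L^m .
\tag{16}
$$

The first relation is Lemma 2. The second is (15) summed over $w$.

For the third, Lemma 2 and (15) show that the $w$-components of $\Pi\mathcal QF$ and $\mathcal L\Pi F$ both represent the wave $\mathcal Q_w\mathcal QF$, up to negligible errors. For the fourth, the components of $\Pi\Sigma b$ and $\mathcal L^mb$ both represent $\mathcal Q_w\Sigma b$.

In each case the difference of the two amplitudes is negligible on the real ball $|\xi|\le\rho/4$. It is also holomorphic and bounded by $K^{Cdm}$ on $\mathcal B_{2\rho}$. Every point of $\mathcal B_\rho$ lies in the complexification of a real two-plane. Applying the two-constants theorem in that plane shows that the difference is negligible on $\mathcal B_\rho$, with an exponent independent of $d$. This proves (16).

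Now put

$$
\mathcal U=\begin{pmatrix}1-\mathcal Q&\Sigma\\ \Pi&-\sum_{j=0}^{m-1}\mathcal L^j\end{pmatrix},\qquad
\mathcal V=\begin{pmatrix}\sum_{j=0}^{m-1}\mathcal Q^j&\Sigma\\ \Pi&\mathcal L-1\end{pmatrix}.
$$

Multiplying out and using (16) gives $\mathcal U\mathcal V\approx1$ and $\mathcal V\mathcal U\approx1$. So $\mathcal U$ is invertible and $\mathcal U^{-1}\approx\mathcal V$. The resonances are therefore the singular points of $1-\mathcal L'$, for a holomorphic family $\mathcal L'\approx\mathcal L$.

Let $Y$ evaluate every $b_w$ at $\xi=0$. Let $V$ turn a number at position $w$ into that multiple of the function $v$ belonging to the last reflection of $w$. Then $YV=1$. We identify a symmetric vector with its sums over patterns, which preserves the norm. By (13),

$$
\mathcal L'=V\mathbf AY+\mathcal E,\qquad\|\mathcal E\|\le C\varepsilon .
$$

Factor out the invertible operator $1-\mathcal E$ and exchange the order of the factors. This leaves the matrix $1-\mathbf AY(1-\mathcal E)^{-1}V$, which is the matrix in (5) with $\mathbf E=Y[(1-\mathcal E)^{-1}-1]V$. $\square$

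### 2.6. Proof of Theorem 2

Take $m=\alpha+3$, which is admissible throughout the range, and apply Theorem 1 with $10T$ in place of $T$. We first compare $\mathrm{tr}\,\mathbf A^j$ with $\mathcal C_j$ for $j\le p$.

*Counting.* A code word $\mathsf c$ maps each pattern to a pattern. A high iterate of this map is constant, because the most recent symbols determine the pattern. So the map has exactly one fixed point. Hence $\mathrm{tr}\,\mathbf A^j$ is the sum, over all $d^j$ code words, of the product of the weights (3) along one period.

*Lengths.* By (12), a periodic code has a periodic sequence of phases $\varphi_i$. It also has periodic stationary points $\xi_i=\xi_c(\xi_{i+1})$, since this recursion is a contraction. Summing (11) over a period, the phases cancel:

$$
\sum_i\ell_i=\sum_i\big(R\,\omega_i\cdot e_i-|\omega_{i+1}-\omega_i|\big).
$$

The right side is stationary in every $\omega_i$. Put $x_i=c_{w_i}+(\omega_{i+1}-\omega_i)/|\omega_{i+1}-\omega_i|$. Stationarity says that $x_i-x_{i-1}$ is parallel to $\omega_i$. Thus the $x_i$ are the reflection points of the periodic orbit, and the sum equals $\sum_i\omega_i\cdot(x_i-x_{i-1})=L_{\mathsf c}$. By (12), each $\ell_i$ differs from the corresponding length in (3) by at most $6/(KR^2)$.

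*Stabilities.* We use the standard mirror equation. Just after a reflection, the curvature matrix of the unstable wave front has one eigenvalue $4/D_0+O(1/R)$ and $n-1$ eigenvalues $D_0+O(1/R)$. The following flight, of length $R+O(1)$, multiplies its area by $4D_0^{n-2}R^n(1+O(d/R))$.

Let $\mathbf M_u$ be the unstable block of $\mathbf M_{\mathsf c}$. Then $\|\mathbf M_u^{-1}\|\le C/R$, and

$$
|\det(1-\mathbf M_{\mathsf c})|^{1/2}=|\det\mathbf M_u|^{1/2}\,|\det(1-\mathbf M_u^{-1})| .
$$

So each term in (1) equals the corresponding product of weights times $1+O(\varepsilon)$.

Since $|t|\le C/d$, it follows that $\mathcal C_j=\mathrm{tr}\,\mathbf A^j+O(\varepsilon)$. The polynomial $\det(1-z\mathbf A)$ has degree at most $p$, so truncation does not change it. Therefore

$$
Z_p(k)=\det(1-\mathbf A(k))+O(\varepsilon)=\Delta(k)+O(\varepsilon).
\tag{17}
$$

Fix $k_0$ in the region, and let $z=\mathrm e^{\mathrm i(k-k_0)R}$ for $|k-k_0|<1/R$. All lengths in (3) equal $R+O(1)$, so $\mathbf A(k)=z\mathbf A(k_0)+O(1/R)$. Hence

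$$
Z_p(k)=\prod_i(1-z\lambda_i)+O(\varepsilon),
\tag{18}
$$

where the $\lambda_i$ are the eigenvalues of $\mathbf A(k_0)$, at most $p$ in number.

If $|Z_p|\le C\varepsilon$, some factor in (18) is $O(\varepsilon^{1/p})$. The connected components of the set $|Z_p|\le C\varepsilon$ therefore have diameter $O(\varepsilon^{1/p}/R)$. Choose $C$ larger than the constants in (17). By Rouché's theorem, $Z_p$, $\det(1-\mathbf A)$ and $\Delta$ have equally many zeros in each component. $\square$

The region is not empty of resonances for the four-sphere system. There $\mathrm{tr}\,\mathbf A=t_0+t_1+t_2$. On the line $|\tau|=1$ we have $|t_0|\to1/3$ as $R\to\infty$, and the length in $t_0$ differs from the other two by $2-\sqrt3+O(1/R)$.

Averaging $\mathrm{tr}\,\mathbf A/t_0$ over $\mathrm{Re}\,k$ shows that $|\mathrm{tr}\,\mathbf A|\ge1/4$ on a fixed fraction of every interval of length $C$. At these points some $|\lambda_i|\ge1/(4p)$. Equation (18), which also holds for $|k-k_0|\le C/R$, then gives a resonance with $|\tau|<8p$. So for $T\ge8p$ each such interval carries at least $cR$ resonances.

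### 2.7. Proof of Theorem 3

Take $T=3$. Split $\mathbf A=\mathbf A_{\rm f}+\mathbf A_{\rm r}$, where $\mathbf A_{\rm f}$ contains the steps to a sphere that does not occur in $w$. At most $m$ of the $d$ possible steps are of the other kind. Hence, for $|\tau|\le1+1/m$,

$$
\|\mathbf A_{\rm r}+\mathbf A\mathbf E\|\le Cm/d,\qquad\|\mathbf A_{\rm f}\|\le|\tau|(1+C/R).
$$

After $m$ steps of $\mathbf A_{\rm f}$, every pattern becomes the pattern with all labels distinct. That pattern is an eigenvector with eigenvalue $\lambda=(d-m)t_*$. Here $t_*$ is the weight (3) for $m+2$ distinct labels, and we call its length $\ell_*$. Thus $\det(1-\mathbf A_{\rm f})=1-\lambda$, and

$$
\|(1-\mathbf A_{\rm f})^{-1}\|=\Big\|\sum_{j=0}^{m-1}\mathbf A_{\rm f}^j+\frac{\mathbf A_{\rm f}^m}{1-\lambda}\Big\|\le C\Big(m+\frac1{|1-\lambda|}\Big).
$$

If $m^2/d$ is small, the perturbation cannot destroy invertibility outside the sets $|1-\lambda|<C'm/d$, with $C'$ a large constant. These sets lie inside $|\tau|<1+1/m$. By the matrix form of Rouché's theorem [14], each of their components contains exactly one zero of $\Delta$.

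It remains to find $\ell_*$. The classical estimate (12) holds in every dimension with the same $\rho$. So $\ell_*$ is within $6/(KR^2)$ of the segment length $L_N$ of the orbit that visits $N\ge m+2$ equidistant spheres cyclically.

By symmetry, the reflection law for this orbit reads $x_{i+1}+x_{i-1}-2x_i=\kappa(x_i-c_i)$, with a constant $\kappa>0$. Take $c_i$ to be $R/\sqrt2$ times the $i$-th unit vector of $\mathbb R^N$, and apply the discrete Fourier transform. With $y=2-2\cos\vartheta$, and a bar for the average over $\vartheta\in(2\pi/N)\mathbb Z$,

$$
1=|x_i-c_i|^2=\frac{R^2}2\,\overline{\frac{y^2}{(\kappa+y)^2}},\qquad
L_N^2=\frac{R^2\kappa^2}2\,\overline{\frac{y}{(\kappa+y)^2}} .
$$

As $N\to\infty$, the average of $(\kappa+y)^{-1}$ tends to $[\kappa(\kappa+4)]^{-1/2}$. With $\mu^2=\kappa/(\kappa+4)$, the two equations become $R^2(1-\mu)^2(2+\mu)=4$ and $L_\infty=R\mu^{3/2}$. Consequently

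$$
\lambda=-\tfrac d2\,3^{-q/2}R^{-n/2}\,\mathrm e^{\mathrm ikL_\infty}\,(1+O(m/d)),
$$

and the leading factor equals 1 precisely at the points (7). $\square$

### 2.8. Proof of Theorem 4

Write $l_0=l_{\max}$. The truncated operator is similar to (10) acting on far fields that are polynomials of degree at most $l_0$. The amplitude $f$ is replaced by the partial sum $f_{l_0}$ of (9). We use the supremum norm on real directions.

Move the contour to $\cos\theta=1+\mathrm iy$, $y\ge0$. There $|\mathrm{Im}\,\theta|\le\sqrt{2y}$ and $|\sin^2\theta|\le2y\,\mathrm e^{y/2}$. The two polynomials together grow at most by $\exp(2l_0\sqrt{2y})$, and

$$
2l_0\sqrt{2y}\le KRy/4+8l_0^2/(KR)\le KRy/4+1 .
$$

The remaining integral is Gaussian in $\sqrt{2y}$. The norm of the truncated operator is thus at most

$$
C^n\,d\,R^{-n/2}|\mathrm e^{\mathrm ikR}|\,\sup|f_{l_0}|\le C^n\sup|f_{l_0}| .
$$

There are at most $2(l_0+n)^n/n!$ harmonics of degree up to $l_0$. The area $|S^n|$ of the unit sphere satisfies $n!\,|S^n|\ge(cn)^{n/2}$. Since $S_\nu$ is bounded, the norm is at most

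$$
\big[C(l_0+n)^2/(Kn)\big]^{n/2}.
$$

This is less than 1 for $l_0\le c\sqrt{Kd}$, so the truncated determinant does not vanish.

The $A_1$ basis consists of the harmonics about one center that are invariant under permutations of the other $d$ centers. The invariant polynomials are freely generated in degrees $1,\dots,d$, and passing to harmonics removes the generator $|x|^2$. So $N$ counts the nonnegative integer solutions of $j_1+3j_3+4j_4+\dots+dj_d\le l_0$. This number is at least the volume of the corresponding simplex:

$$
N\ge\frac{2\,l_0^{\,d-1}}{d!\,(d-1)!}\ge\Big(\frac{l_0}{d^2}\Big)^{d-1}.
$$

Inserting $l_0>c\sqrt{Kd}$ and using (4) gives (8). $\square$

## 3. Summary and outlook

We have proved that a finite cycle expansion locates the exact longest-lived $A_1$ resonances of widely separated spheres, including those of the four-sphere system, over any fixed power range of wave numbers. The required separation grows only polynomially with the dimension. The classical matrix stays bounded in size while the partial-wave matrix grows exponentially. In high dimension, a single orbit that never returns to a sphere gives the resonances in closed form.

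The constants have not been evaluated, so the theorems do not certify the numerical results at $R=6a$. Even dimensions and deeper resonance bands have not been treated. The lower bound concerns the partial-wave method, and not every conceivable quantum algorithm. It remains open whether a formula like (7) holds at fixed $R/a$ as $d\to\infty$.

## Appendix. Proof of Lemma 1

Put $h=K^{1/3}$. We use two consequences of the Debye and uniform Airy expansions of Bessel functions [17], valid for $|k-K|\le2$ and large $K$.

**(i)** In the half-strip $\mathrm{Re}\,\nu\ge0$, $|\mathrm{Im}\,\nu|\le h$, the function $H_\nu^{(1)}(k)$ has no zeros, and $S_\nu$ is bounded for real $\nu$. There $|S_\nu-1|\le C\mathrm e^h$ for $\mathrm{Re}\,\nu\ge0.89K$, and $|S_\nu-1|\le C(2K/\mathrm{Re}\,\nu)^{2\mathrm{Re}\,\nu}$ for $\mathrm{Re}\,\nu\ge4K$.

**(ii)** The function $\sigma(\nu)=-\mathrm e^{-\mathrm i\pi\nu}S_\nu$ is even. For $y=\nu/k$ in a fixed complex neighborhood of $[-0.95,0.95]$,

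$$
\sigma(\nu)=(\mathrm i+O(1/K))\exp\big[-2\mathrm ik\big(\sqrt{1-y^2}+y\arcsin y\big)\big].
$$

In particular, $|\sigma|\le C\exp[2\,\mathrm{Im}\,\nu\,\arcsin(\mathrm{Re}\,\nu/K)]$ for $|\mathrm{Re}\,\nu|\le0.92K$ and $|\mathrm{Im}\,\nu|\le h$.

**Part (a).** A point of $\Gamma_e$ arises from a real direction by a rotation through the imaginary angle $\mathrm is$. A polynomial of degree $l$ grows by at most $\mathrm e^{ls}$ under such a rotation. Hence

$$
|\mathcal Z_l(\omega\cdot\omega')|\le\mathcal Z_l(1)\,\mathrm e^{l(s+s')},\qquad \mathcal Z_l(1)\le(l+d)^{Cd}.
$$

The same argument for Chebyshev polynomials gives $\omega\cdot\omega'=\cos\theta$ with $|\mathrm{Im}\,\theta|\le s+s'$.

The terms of (9) with $\nu\le4K$ contribute at most $K^{Cd}\mathrm e^{4K(s+s')}$. By (i), the others sum to at most $K^{Cd}$ if $s+s'\le1$, and to at most $K^{Cd}\exp(CK\mathrm e^{(s+s')/2})$ otherwise. This proves (a).

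**Part (b) for $d=3$.** Let $x=-\cos\psi$ with $0\le\psi\le\pi/2$. The function $P_\nu:=P_{\nu-1/2}(\cos\psi)$ is even in $\nu$ and is $O(\mathrm e^{\psi|\mathrm{Im}\,\nu|})$. We have

$$
f=(\mathrm ik)^{-1}\sum_l(-1)^l\,\nu\,(S_\nu-1)P_\nu .
$$

Put $\chi(\nu)=\exp[-(\nu/0.9K)^{2\lceil\sqrt K\rceil}]$. In the strip $|\mathrm{Im}\,\nu|\le h$ it is bounded. It equals $1+O(\mathrm e^{-c\sqrt K})$ for $|\mathrm{Re}\,\nu|\le0.89K$ and is superexponentially small for $|\mathrm{Re}\,\nu|\ge0.91K$.

We may replace $S_\nu-1$ by $\chi S_\nu$ in the sum. Up to a factor $O(1/K)$, the error is the integral of $\nu[(1-\chi)S_\nu-1]P_\nu/\cos\pi\nu$ around the half-strip in (i). On the horizontal sides it is negligible because $1+\psi-\pi<0$. On the vertical side, $(1-\chi)S_\nu$ is negligible and the term $-1$ cancels by oddness.

Next insert Mehler's formula

$$
P_\nu=\frac{\sqrt2}\pi\int_\psi^\pi\frac{\sin\nu t\;\mathrm dt}{\sqrt{\cos\psi-\cos t}},
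$$

extend the sum to all half-integers $\nu$, and apply Poisson summation. The terms containing $\mathrm e^{\mathrm i\nu(t+2\pi j)}$ with $j\ne0$ are negligible after a shift to $\mathrm{Im}\,\nu=\pm h$, since $2\arcsin0.92<2.34<\pi$. Thus

$$
f\approx-\frac{\sqrt2}{\pi k}\int_\psi^\pi\frac{g(t)\,\mathrm dt}{\sqrt{\cos\psi-\cos t}},\qquad
g(t)=\frac1{2\mathrm i}\int_{-0.92K}^{0.92K}\nu\chi\sigma\,\mathrm e^{\mathrm i\nu t}\,\mathrm d\nu .
$$

Here and below the errors in $g$ are odd in $t$ and have negligible derivatives. The estimates are therefore uniform as $\psi\to0$.

Put $y_0=h/(10K)$ and deform the $t$-path to

$$
\psi\to2\to2+\mathrm iy_0\to\pi+\mathrm iy_0\to\pi .
$$

On the third segment, take $\mathrm{Im}\,\nu=h$ for $\mathrm{Re}\,\nu<K/2$ and keep $\nu$ real beyond that point. On the fourth segment, take $\mathrm{Im}\,\nu=h$ throughout. By (ii), $g$ is negligible on both.

For $|\mathrm{Re}\,t|\le2$ and $|\mathrm{Im}\,t|\le y_0$, move the parts $\pm\mathrm{Re}\,\nu\ge0.88K$ to $\mathrm{Im}\,\nu=\mp h$. They are negligible because $2\arcsin0.88>2.15$. In the middle part replace $\chi$ by 1 and extend the endpoints to $\pm(0.88-\mathrm ic)K$. This gives $g\approx\tilde g$, where $\tilde g$ is entire and odd.

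The only saddle point is $\nu=k\sin(t/2)$. In a fixed complex neighborhood of $[-2,2]$, the saddle-point method gives

$$
\tilde g(t)=\sin(t/2)\,\mathrm e^{-2\mathrm iku}G(u),\qquad u=\cos(t/2),\qquad
G(u)=\frac k2\sqrt{\frac{\pi ku}{\mathrm i}}\,\big(1+O(1/K)\big).
$$

Oddness of $\tilde g$ makes $G$ holomorphic in $u$, also at $u=1$.

Prolong the path from $2+\mathrm iy_0$ to $2+\mathrm ic$, along which $\tilde g$ is negligible. Change the variable to $u$ and put $u_0=\cos(\psi/2)=D/2$. Deform the path into the vertical segment from $u_0$ to $u_0-\mathrm ic'$, followed by a negligible horizontal segment. We obtain $f\approx\mathrm e^{-\mathrm ikD}\beta$, with

$$
\beta=-\frac{2\mathrm i}{\pi k}\int_0^{c'}\frac{\mathrm e^{-2ky}\,G(u_0-\mathrm iy)}{\sqrt{\mathrm iy\,(2u_0-\mathrm iy)}}\,\mathrm dy=-\frac12+O(1/K).
$$

This function is holomorphic for $x$ in a fixed complex neighborhood of $[-1,0]$.

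As a function of $\theta$, where $x=\cos\theta$, the difference $f-\mathrm e^{-\mathrm ikD}\beta$ is negligible on $[\pi/2,3\pi/2]$. It is $O(\mathrm e^{CK})$ in a fixed complex neighborhood of that interval. By the two-constants theorem it stays negligible for $1.7\le\mathrm{Re}\,\theta\le2\pi-1.7$ and $|\mathrm{Im}\,\theta|\le3s_0$, provided $c_2$ is small.

**Part (b) for odd $d>3$.** The Gegenbauer identity $\mathcal Z^{(d+2)}_l=(2\pi)^{-1}\partial_x\mathcal Z^{(d)}_{l+1}$ gives

$$
f^{(d)}=(\mathrm ik)^{-q}\,\partial_x^qf^{(3)} .
$$

Around each relevant point with $|\mathrm{Im}\,\theta|\le2s_0$, the $x$-disc of radius $s_0^2$ lies within $|\mathrm{Im}\,\theta|\le3s_0$. By Cauchy's estimate, differentiating the error $q$ times costs only a factor $K^{Cd}$.

For the main term, write the amplitude after $j$ steps as $D^{-j}b_j$. Then

$$
b_{j+1}=b_j+(\mathrm ik)^{-1}\big(D\,\partial_xb_j+j\,b_j/D\big).
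$$

Shrink the neighborhood by $c/q$ at each step. Each step then changes $b_j$ by a relative amount $O(q/K)$, so $b_q=-\frac12+O(d^2/K)$. $\square$

## References

[1] M. C. Gutzwiller, *Chaos in Classical and Quantum Mechanics* (Springer, 1990); A. Voros, J. Phys. A 21 (1988) 685.

[2] J. Main, G. Wunner, E. Atılgan, H. S. Taylor, P. A. Dando, arXiv:nlin/0209032.

[3] M. Henseler, A. Wirzba, T. Guhr, Ann. Phys. 258 (1997) 286; A. Wirzba, Phys. Rep. 309 (1999) 1.

[4] J. Main, E. Atılgan, H. S. Taylor, G. Wunner, arXiv:nlin/0311021; A. Eberspächer, J. Main, G. Wunner, arXiv:1008.0718.

[5] M. Ikawa, J. Math. Kyoto Univ. 23 (1983) 127; C. Gérard, Mém. Soc. Math. France 31 (1988).

[6] M. Ikawa, Ann. Inst. Fourier 38 (1988) 113; V. Petkov, L. Stoyanov, Anal. PDE 3 (2010) 427.

[7] M. Ikawa, Astérisque 210 (1992) 217; Y. Chaubet, V. Petkov, *Dynamical zeta functions for billiards*, arXiv:2201.00683.

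[8] S. Nonnenmacher, J. Sjöstrand, M. Zworski, Ann. Math. 179 (2014) 179.

[9] T. Weich, arXiv:1403.7419; J. Li, C. Matheus, W. Pan, Z. Tao, arXiv:2412.20754; H. Talbott, arXiv:2505.09840.

[10] T. Weich, S. Barkhofen, U. Kuhl, C. Poli, H. Schomerus, arXiv:1311.5128.

[11] V. Twersky, J. Math. Phys. 3 (1962) 83.

[12] F. Ecevit, F. Reitich, Numer. Math. 114 (2009) 271.

[13] H. M. Nussenzveig, Ann. Phys. 34 (1965) 23.

[14] I. C. Gohberg, E. I. Sigal, Math. USSR Sb. 13 (1971) 603; J. Sjöstrand, M. Zworski, Ann. Inst. Fourier 57 (2007) 2095.

[15] C. Bardos, G. Lebeau, J. Rauch, Invent. Math. 90 (1987) 77.

[16] P. Cvitanović, B. Eckhardt, Phys. Rev. Lett. 63 (1989) 823; Nonlinearity 6 (1993) 277.

[17] F. W. J. Olver, Phil. Trans. R. Soc. A 247 (1954) 328; *NIST Digital Library of Mathematical Functions*, §§10.19–10.20.
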